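\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hf}{H^{\frac12}(\partial\mathbb{D})}

\title[Weil-Petersson circle patterns by contraction]{Infinite circle patterns in the Weil-Petersson class by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam proved that the finite-energy deformations of an infinite circle pattern filling the unit disk form an infinite-dimensional Hilbert manifold, homeomorphic to the space of discrete harmonic Dirichlet functions and to the Sobolev space $\hf$. We give a short proof. The patterns with a given harmonic part are the fixed points of an explicit map which contracts every ball, and the Pythagorean theorem shows that this map preserves all large balls. No volume functional and no weak compactness are needed. The proof exhibits the manifold as the graph of a real-analytic map, and it also applies to the parametrization by central angles.
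\end{abstract}

\maketitle

\section{Introduction}

A locally injective holomorphic function $f$ on the unit disk $\DD$ is determined, up to a Euclidean motion, by the harmonic function $\log|f'|$, and every harmonic function arises in this way. Among Riemann mappings onto quasidisks, those for which $\log|f'|$ has finite Dirichlet energy make up the Weil-Petersson class \cite{TT}.

In Thurston's discrete version of conformal geometry, two circle patterns with the same combinatorics and intersection angles take the place of $f$, and the ratio of corresponding radii takes the place of $|f'|$ \cite{RS,HS95}. The logarithm of this ratio satisfies a nonlinear equation. Lam \cite{Lam} showed that its finite-energy solutions are nevertheless parametrized by harmonic functions. The purpose of this paper is to give a simpler proof of his theorem, under the same hypotheses.

\begin{definition}\label{def:data}
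Throughout, $(V,E,F)$ is a cell decomposition of an open disk, with bounded vertex and face degrees, whose $1$-skeleton is transient and has one end. The dual graph has vertex set $F$ and edge set $E^*$. We fix $\epsilon_0>0$ and angles $\Theta:E^*\to(\epsilon_0,\pi-\epsilon_0)$ whose sum along a dual loop
\begin{enumerate}
\item[(A1)] equals $2\pi$ if the loop encloses a single dual face;
\item[(A2)] exceeds $2\pi+\epsilon_0$ if it encloses several.
\end{enumerate}
\end{definition}

Given radii $R:F\to\R_{>0}$, associate with each dual edge $\phi\psi$ the triangle in which two sides of lengths $R_\phi,R_\psi$ enclose the angle $\Theta_{\phi\psi}$. Its other vertices are the centers of the circles $\phi$ and $\psi$, and its angles there satisfy
\begin{equation}\label{eq:alpha}
\cot\alpha_{\phi\psi}=\frac{R_\phi/R_\psi-\cos\Theta_{\phi\psi}}{\sin\Theta_{\phi\psi}},
\qquad \alpha_{\phi\psi}+\alpha_{\psi\phi}=\pi-\Theta_{\phi\psi}.
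\end{equation}
Reflecting the triangle in the line of centers gives a kite. The kites glue to a piecewise Euclidean disk, which is flat at $V$ by (A1). It is flat at the centers as well when
\begin{equation}\label{eq:flat}
\sum_{\psi\sim\phi}\alpha_{\phi\psi}=\pi\qquad\text{for all }\phi\in F.
\end{equation}
The solutions $R$ of \eqref{eq:flat} are the radii of circle patterns with angles $\Theta$, embedded or not, and they form a set $\tilde P(\Theta)$. By discrete uniformization \cite{HS93,GYZ}, there is $R^\dagger\in\tilde P(\Theta)$ for which the glued disk is isometric to $\DD$. We fix such a \emph{uniformized pattern} and denote its angles by $\alpha^\dagger$. Its intersection points are given by $z_V:V\to\DD$ and its centers by $z_F:F\to\DD$.

Let $\bD(F)$ be the space of functions with finite energy $\cE(u)=\sum_{\phi\psi\in E^*}(u_\phi-u_\psi)^2$. It is the direct sum of the space $\HD(F)$ of its harmonic elements and the closure $\bD_0(F)$ of the finitely supported functions. Let $p_F$ be the projection onto $\HD(F)$. The same notation is used with $V$ in place of $F$.

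\begin{definition}[\cite{Lam}]
The circle patterns in the Weil-Petersson class are the elements of
\[
P(\Theta,R^\dagger):=\{u\in\bD(F)\mid e^uR^\dagger\in\tilde P(\Theta)\}.
\]
\end{definition}

The main result is the following. Its first sentence is \cite[Theorem 1.5]{Lam}.

\begin{theorem}\label{thm:main}
The set $P(\Theta,R^\dagger)$ is an infinite-dimensional Hilbert submanifold of $\bD(F)$, and $p_F$ maps it homeomorphically onto $\HD(F)$. Moreover, it is the graph $\{h+\Gamma(h)\}$ of a real-analytic map $\Gamma:\HD(F)\to\bD_0(F)$.
\end{theorem}

Lam's proof follows the variational approach of \cite{CdV,Rivin,BS}. It constructs a renormalized volume functional from dilogarithms, proves coercivity by separate estimates on edges with large and small gradient, and minimizes by the direct method. Our proof, in Section~\ref{sec:hilbert}, subtracts from $u$ a fixed multiple of the Green potential of its curvature, and repeats. This map is a contraction on each ball of radius $M$ in $h+\bD_0(F)$, so the only question is whether it preserves a ball. In the squared norm the nonlinear term loses an amount of order $M$. The harmonic part $h$ is orthogonal to that term, so it adds only $\cE(h)$. Hence every large ball is preserved.

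The dimension is infinite because of the next statement, which is the part of \cite[Theorem 1.7 and Corollary 1.8]{Lam} concerning radii. Lam deduces it from an extension of a theorem of Hutchcroft \cite{Hut}. We prove it directly in Section~\ref{sec:boundary}. Here $\HD(\DD)$ is the space of harmonic functions of finite Dirichlet energy on $\DD$.

\begin{theorem}\label{thm:boundary}
For every $u\in P(\Theta,R^\dagger)$ there is a unique $\Phi_F(u)\in\HD(\DD)$ with $\Phi_F(u)\circ z_F-u\in\bD_0(F)$. The map $\Phi_F$ is a homeomorphism onto $\HD(\DD)$. Taking boundary values gives a homeomorphism $P(\Theta,R^\dagger)\to\hf$ which preserves constants.
\end{theorem}

Patterns can also be described by the change in their central angles. This leads to a set $P(\Theta,\alpha^\dagger)\subset\bD(V)$, recalled in Definition~\ref{def:angles}. In \cite{Lam} it requires a second functional, whose maximizer has to be kept away from the boundary of its domain. In Section~\ref{sec:conjugate} our contraction gives this result \cite[Theorem 1.6]{Lam} as well. That section is not needed for the two theorems above.

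\begin{theorem}\label{thm:angles}
The set $P(\Theta,\alpha^\dagger)$ is the graph of a real-analytic map $\HD(V)\to\bD_0(V)$. Hence it is a Hilbert submanifold of $\bD(V)$, homeomorphic to $\HD(V)$ via $p_V$. Theorem~\ref{thm:boundary} holds for it with $V$ in place of $F$. Matching the two descriptions of the same pattern gives a homeomorphism $P(\Theta,R^\dagger)/\R\to P(\Theta,\alpha^\dagger)/\R$.
\end{theorem}

We use no result proved in \cite{Lam}. Beyond textbook analysis, the only fact we need about the uniformized pattern is the Ring lemma of Ge, Yu and Zhou, which is also the starting point of \cite{Lam}. We do not treat Lam's further theorems on the symplectic pairing and the universal Teichm\"uller space.

\subsection{Further related work}\leavevmode

\noindent\textbf{Nonlinear networks.}
Equation \eqref{eq:flat} is Kirchhoff's node law for a network of monotone resistors in the sense of Minty \cite{Minty}. Infinite networks of this kind have been studied by energy minimization \cite{DS} and under the assumption that the resistors are Lipschitz and strongly monotone \cite{Calvert}. Turning a strongly monotone Lipschitz equation into a contraction is Zarantonello's idea \cite{Zar}. Our resistors carry bounded currents, so they are not strongly monotone. The invariant balls make up for this.

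\noindent\textbf{Discrete and classical Dirichlet spaces.}
The linear isomorphism in Proposition~\ref{prop:iso} is due to Hutchcroft \cite{Hut} for circle packings. He also outlines an approach to it through the rough isometry methods of \cite{Soardi,HoSo}. Our proof is of that kind and uses Cl\'ement's averaged interpolation \cite{Clement}. Du, Li and Yu \cite{DLY} recently used deformations of the radii, and a trace theorem for piecewise linear functions, to realize infinite Delaunay triangulations on prescribed domains.

\section{Background}

\subsection{Dirichlet functions on graphs}

We refer to \cite{Soardi} for the following facts. The norm on $\bD(F)$ is $(u_o^2+\cE(u))^{1/2}$, where $o$ is any fixed vertex. Choose an orientation of each dual edge $e=\phi\psi$ and put
\[
(du)_e=u_\phi-u_\psi .
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2=\ell^2(E^*)$, so that $\cE(u)=\|du\|^2$.

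The dual graph is roughly isometric to the primal graph, and hence transient. This means that $\|dv\|$ is an equivalent norm on $\bD_0(F)$, and we always use this norm there. In particular $d\bD_0(F)$ is closed in $\ell^2$. Define the bounded operator
\[
\cG:\ell^2\to\bD_0(F),\qquad d\cG x=\text{the orthogonal projection of $x$ onto }d\bD_0(F).
\]
The indicator functions $\one_\phi$ span a dense subspace of $\bD_0(F)$. Therefore $\cG x=0$ if and only if $\langle x,d\one_\phi\rangle=0$ for all $\phi$. In particular, $h\in\bD(F)$ is harmonic if and only if $dh\perp d\bD_0(F)$, and
\[
u=p_Fu+\cG\,du
\]
is the Royden decomposition $\bD(F)=\HD(F)\oplus\bD_0(F)$. The primal graph has the corresponding properties.

\subsection{Dirichlet functions on the disk}

By the Poincar\'e inequality, a function $f\in H^1_{\mathrm{loc}}(\DD)$ with $\nabla f\in L^2$ lies in $H^1(\DD)$. Its squared norm is comparable to $\int_Of^2+\int_\DD|\nabla f|^2$ for any fixed nonempty open set $O\subset\DD$. We have $H^1(\DD)=\HD(\DD)\oplus H^1_0(\DD)$, and taking boundary values is an isomorphism $\HD(\DD)\to\hf$.

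\subsection{The Ring lemma}

\begin{proposition}[Uniform Ring lemma {\cite[Lemma 3.8]{GYZ}}]\label{prop:ring}
For data as in Definition~\ref{def:data}, there is $C>1$ such that the radii of any embedded pattern, and in particular $R^\dagger$, satisfy $C^{-1}\le R_\phi/R_\psi\le C$ for all $\phi\psi\in E^*$.
\end{proposition}

In \cite{GYZ} the cell decomposition is our dual one, and the angle is our $\pi-\Theta$.

\section{Hilbert manifold $P(\Theta,R^\dagger)$}\label{sec:hilbert}

\subsection{The curvature equation}

For $e=\phi\psi$ let $\rho_e=\log(R^\dagger_\phi/R^\dagger_\psi)$, and define
\[
k_e(t)=\int_0^t\frac{\sin\Theta_e\,ds}{\cosh(s+\rho_e)-\cos\Theta_e},\qquad
g_e(t)=t-\tau k_e(t),\qquad \tau=\tan\frac{\epsilon_0}{2}.
\]
We let $k$ and $g$ act on functions on $E^*$ edge by edge, so that $k(x)_e=k_e(x_e)$. Differentiating \eqref{eq:alpha} with respect to $\log(R_\phi/R_\psi)$, as in \cite{BS}, shows that the angles belonging to the radii $e^uR^\dagger$ are
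\begin{equation}\label{eq:angles}
\alpha_{\phi\psi}=\alpha^\dagger_{\phi\psi}-\tfrac12k(du)_e,\qquad
\alpha_{\psi\phi}=\alpha^\dagger_{\psi\phi}+\tfrac12k(du)_e .
\end{equation}

\begin{lemma}\label{lem:edge}
\leavevmode
\begin{enumerate}
\item For each $M\ge1$ there is $\lambda_M\in(0,1)$ such that $0\le g_e'\le1-\lambda_M$ on $[-M,M]$ for all $e$.
\item With $c:=\lambda_1$, we have $|g_e(t)|\le|t|-c\min(|t|,1)$ for all $e$ and $t$.
\item The maps $k,g:\ell^2\to\ell^2$ are real-analytic. Their derivatives at $x$ are multiplication by $k'(x)$ and $g'(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0<k_e'\le\cot(\Theta_e/2)\le1/\tau$ on $\R$. By the Ring lemma, on $[-M,M]$ we also have
\[
\tau k_e'\ge\lambda_M:=\frac{\tau\sin\epsilon_0}{\cosh(M+\log C)+1}.
\]
This proves (1). Integrating $0\le g_e'\le1$ from $0$ to $t$, with the better bound $1-c$ on $[-1,1]$, gives (2). In particular $g$ and $k$ map $\ell^2$ to itself.

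For (3), use $\cosh s-\cos\theta=2\sinh\frac{s+\ii\theta}2\sinh\frac{s-\ii\theta}2$ and $|\sinh(a+\ii b)|\ge|\sin b|$. They show that $k_e'$ is holomorphic and bounded by $L=1/(2\sin^2(\epsilon_0/4))$ on the strip $|\operatorname{Im}t|\le\epsilon_0/2$. Cauchy's estimate gives $|k_e^{(n)}|/n!\le L(2/\epsilon_0)^{n-1}$ on $\R$ for $n\ge1$. Pointwise products satisfy $\|xy\|\le\|x\|\|y\|$. So $k(x+y)=\sum_nk^{(n)}(x)y^n/n!$ is a convergent power series in $\ell^2$ for $\|y\|<\epsilon_0/2$.
\end{proof}

By \eqref{eq:angles}, the number $\langle k(du),d\one_\phi\rangle=2\pi-2\sum_{\psi\sim\phi}\alpha_{\phi\psi}$ is the curvature at the center $\phi$. Hence
\begin{equation}\label{eq:zero}
P(\Theta,R^\dagger)=\{u\in\bD(F)\mid \cG k(du)=0\}.
\end{equation}

\subsection{Projection to $\HD(F)$}

\begin{proposition}\label{prop:fixed}
For every $h\in\HD(F)$, the affine space $h+\bD_0(F)$ contains exactly one element of $P(\Theta,R^\dagger)$.
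\end{proposition}

\begin{proof}
For $u\in h+\bD_0(F)$ we have $u=h+\cG\,du$. Define
\[
Tu:=u-\tau\,\cG k(du)=h+\cG g(du).
\]
By \eqref{eq:zero}, we must show that $T$ has exactly one fixed point. Take any
\[
M\ge\max\{1,\ \cE(h)/c\}
\]
and let $B_M=\{u\in h+\bD_0(F)\mid\|du\|\le M\}$. This set contains $h$ and is complete for the metric $\|du-d\tilde u\|$. For $u\in B_M$, every entry of $du$ lies in $[-M,M]$. So Lemma~\ref{lem:edge}(1) gives, for $u,\tilde u\in B_M$,
\[
\|dTu-dT\tilde u\|\le\|g(du)-g(d\tilde u)\|\le(1-\lambda_M)\|du-d\tilde u\|.
\]
Lemma~\ref{lem:edge}(2) gives $|g_e(t)|\le(1-c/M)|t|$ for $|t|\le M$, and hence $\|g(du)\|\le M-c$. Since $dh$ is orthogonal to $d\bD_0(F)$,
\[
\|dTu\|^2=\|dh\|^2+\|d\cG g(du)\|^2\le cM+(M-c)^2\le M^2 .
\]
Thus $T$ is a contraction of $B_M$ into itself, and it has exactly one fixed point there. As $M$ can be arbitrarily large, there is no other fixed point.
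\end{proof}

Note that the iterates $T^nh$ converge geometrically to this pattern.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fixed}, the set $P(\Theta,R^\dagger)$ is the graph of a map $\Gamma:\HD(F)\to\bD_0(F)$. The value $v=\Gamma(h)$ is the unique solution of
\[
v-\cG g(dh+dv)=0,\qquad v\in\bD_0(F).
\]
The left side is real-analytic in $(h,v)$. Its derivative in $v$ is the identity minus the operator $w\mapsto\cG\bigl(g'(dh+dv)\,dw\bigr)$. This operator has norm less than $1$ by Lemma~\ref{lem:edge}(1), because $dh+dv$ is bounded. So the derivative is invertible, and $\Gamma$ is real-analytic by the analytic implicit function theorem \cite[\S15]{Deimling}.

The real-analytic diffeomorphism $u\mapsto u-\Gamma(p_Fu)$ of $\bD(F)$ carries $P(\Theta,R^\dagger)$ onto the closed subspace $\HD(F)$, and it agrees with $p_F$ on $P(\Theta,R^\dagger)$. Thus $P(\Theta,R^\dagger)$ is a Hilbert submanifold and $p_F$ is a global chart. The dimension is infinite because $\HD(F)\cong\HD(\DD)$ by Proposition~\ref{prop:iso} below.
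\end{proof}

\section{Boundary-value mapping}\label{sec:boundary}

This section is linear and does not depend on the previous one.

\begin{proposition}\label{prop:iso}
For $X=F$ and for $X=V$, the map $H\mapsto p_X(H\circ z_X)$ is a bounded linear isomorphism $\HD(\DD)\to\HD(X)$.
\end{proposition}

Cut each kite of the uniformized pattern along its line of centers. This gives a locally finite triangulation $\cT$ of $\DD$ with vertex set $W=V\cup F$ and vertex positions $z:W\to\DD$. By the Ring lemma and the bounds on $\Theta$, all its angles are bounded below. Hence its degrees are bounded, and triangles sharing a vertex have comparable size. We write $\bD(W)$ and $\bD_0(W)$ for the Dirichlet spaces of its $1$-skeleton. Since the degrees are bounded, the inclusion $\ell^2(W)\to\bD(W)$ is bounded, and so $\ell^2(W)\subset\bD_0(W)$. Implied constants below depend only on the pattern.

For $p\in W$, let $\Sigma_p$ be the union of the triangles at $p$, and let $r_p$ be the least of their altitudes from $p$. Let $\chi_p$ be the piecewise linear function equal to $1$ at $p$ and to $0$ at all other vertices. Then $|\nabla\chi_p|\le1/r_p$, and $\Sigma_p$ contains the open disk $U_p$ with center $z_p$ and radius $r_p$. For $f\in H^1(\DD)$, let $(Af)_p$ be the mean of $f$ over $U_p$.

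\begin{lemma}\label{lem:average}
The map $A$ induces an isomorphism $H^1(\DD)/H^1_0(\DD)\to\bD(W)/\bD_0(W)$.
\end{lemma}

\begin{proof}
Let $Iw=\sum_pw_p\chi_p$ be the piecewise linear interpolation of $w:W\to\R$. On a triangle with angles bounded below, the energy of an affine function is comparable to the sum of its squared differences along the sides. So $\|Iw\|_{H^1}$ is comparable to $\|w\|_{\bD(W)}$. Since $I$ takes finitely supported functions to compactly supported ones, $I\bD_0(W)\subset H^1_0(\DD)$.

Let $f\in H^1(\DD)$. After scaling by $1/r_p$, the star $\Sigma_p$ is a piecewise affine, uniformly bi-Lipschitz image of one of finitely many regular polygons. The disk $U_p$ occupies a definite fraction of its area. The Poincar\'e inequality therefore gives $\int_{\Sigma_p}|f-(Af)_p|^2\lesssim r_p^2\int_{\Sigma_p}|\nabla f|^2$. Consequently the $p$-th term of
\[
f-IAf=\sum_p\chi_p\cdot\bigl(f-(Af)_p\bigr)
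\]
is an element of $H^1_0(\DD)$, supported in $\Sigma_p$, with energy $\lesssim\int_{\Sigma_p}|\nabla f|^2$. Almost every point lies in exactly three stars. So the series converges in $H^1_0(\DD)$, and
\[
f-IAf\in H^1_0(\DD),\qquad \|f-IAf\|_{H^1}\lesssim\|f\|_{H^1}.
\]
It follows that $IA$ is bounded, and hence so is $A:H^1(\DD)\to\bD(W)$. Since $A$ takes compactly supported functions to finitely supported ones, $AH^1_0(\DD)\subset\bD_0(W)$.

Finally, $|(AIw)_p-w_p|\le\max_{q\sim p}|w_q-w_p|$. Thus $AIw-w\in\ell^2(W)\subset\bD_0(W)$ for $w\in\bD(W)$. So $A$ and $I$ induce mutually inverse bounded maps on the quotients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Choose $\nu:W\to X$ which fixes $X$ and sends every other vertex to one of its neighbors in $X$. Consider the restriction $w\mapsto w|_X$ and the extension $u\mapsto u\circ\nu$. Neighbors in the graph on $X$ are at distance at most two in $\cT$. Neighbors in $\cT$ are sent by $\nu$ to vertices at bounded distance in the graph on $X$. As all degrees are bounded, the Cauchy-Schwarz inequality shows that both maps are bounded between $\bD(W)$ and $\bD(X)$.

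Both maps preserve finite support. Moreover $(u\circ\nu)|_X=u$ and $w-(w|_X)\circ\nu\in\ell^2(W)$. So restriction induces an isomorphism of the quotients by $\bD_0$, and we obtain
\[
\HD(\DD)\cong H^1(\DD)/H^1_0(\DD)\cong\bD(W)/\bD_0(W)\cong\bD(X)/\bD_0(X)\cong\HD(X).
\]
For harmonic $H$, the mean value property gives $AH=H\circ z$. Hence the composite is $H\mapsto p_X(H\circ z_X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The condition $H\circ z_F-u\in\bD_0(F)$ says that $p_F(H\circ z_F)=p_Fu$. So $\Phi_F$ is the homeomorphism $p_F$ of Theorem~\ref{thm:main} followed by the inverse of the isomorphism in Proposition~\ref{prop:iso}. It fixes constants, and $\HD(\DD)\cong\hf$ by boundary values.
\end{proof}

\section{Conjugate angle parametrization}\label{sec:conjugate}

For an oriented edge $ij$, we denote the face on its left by $\phi$ and the face on its right by $\psi$.

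\begin{definition}[\cite{Lam}]\label{def:angles}
The set $P(\Theta,\alpha^\dagger)$ consists of those $v\in\bD(V)$ for which the angles $\alpha_{\phi\psi}:=\alpha^\dagger_{\phi\psi}+\frac12(v_j-v_i)$ are positive on all oriented edges and satisfy
\[
\sum_{j\sim i}\log\frac{\sin\alpha_{\phi\psi}}{\sin\alpha_{\psi\phi}}=0\qquad\text{for all }i\in V.
\]
\end{definition}

For $e=\phi\psi$ put $(d_Vv)_e=v_i-v_j$, and let $Z=d\bD(F)\subset\ell^2$. The disk is simply connected. So $x\in\ell^2$ belongs to $Z$ exactly when it sums to zero around each dual face, that is, when $x\perp d_V\one_i$ for all $i$. Hence $Z$ is closed and $Z^\perp=d_V\bD_0(V)$.

\begin{lemma}\label{lem:conj}
A function $v\in\bD(V)$ lies in $P(\Theta,\alpha^\dagger)$ if and only if $d_Vv=k(x)$ for some $x\in Z$.
\end{lemma}

\begin{proof}
As $t$ ranges over $\R$, the triangle with angle $\Theta_e$ and side ratio $e^{t+\rho_e}$ takes every shape with that angle once. By \eqref{eq:angles}, the angles in Definition~\ref{def:angles} are therefore positive if and only if $d_Vv=k(x)$ for some $x:E^*\to\R$. This $x$ lies in $\ell^2$, because $\tau|k_e(t)|\ge c\min(|t|,1)$ by Lemma~\ref{lem:edge}(2). The sine law gives $x_e+\rho_e=\log(\sin\alpha_{\psi\phi}/\sin\alpha_{\phi\psi})$. Since $\rho=d\log R^\dagger$, the equation at $i$ says that $x$ sums to zero around the dual face $i$.
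\end{proof}

The next observation comes from \cite[Section 5]{Lam}. We prove it by truncation.

\begin{lemma}\label{lem:small}
For $h\in\bD(V)$ and $\epsilon>0$, there is a function $\tilde h$, equal to $h$ outside a finite set, with $|d_V\tilde h|\le\epsilon$ on every edge.
\end{lemma}

\begin{proof}
Let $K$ be a nonempty finite set of vertices containing both ends of every edge with $|d_Vh|>\epsilon$. Let $n$ be the graph distance to $K$, and set $\tilde h=\max\{-\epsilon n,\min\{h,\epsilon n\}\}$. Then $\tilde h=0$ on $K$. Along an edge with an end outside $K$, each of $h$ and $\pm\epsilon n$ changes by at most $\epsilon$, and so does $\tilde h$. Finally $|h|\le\max_K|h|+\sqrt{n\,\cE(h)}$, so $\tilde h=h$ wherever $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
Fix $h\in\HD(V)$ and let $\Pi$ be the orthogonal projection onto $Z$. By Lemma~\ref{lem:conj}, the elements $v\in P(\Theta,\alpha^\dagger)$ with $p_Vv=h$ correspond bijectively to the $x\in Z$ with $k(x)-d_Vh\in Z^\perp$. These are the fixed points of
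\[
S:Z\to Z,\qquad Sx=x-\tau\,\Pi\bigl(k(x)-d_Vh\bigr)=\Pi\bigl(g(x)+y\bigr),
\]
where $y=\tau d_Vh$. Replacing $h$ by the function $\tilde h$ of Lemma~\ref{lem:small} does not change $\Pi y$. So we may take $|y_e|\le c/2$ for all $e$.

Let $M\ge\max\{1,2\|y\|^2/c^2\}$. By Lemma~\ref{lem:edge}(1), the map $S$ contracts distances on the ball $\|x\|\le M$ by the factor $1-\lambda_M$. By Lemma~\ref{lem:edge}(2),
\[
\bigl(g_e(t)+y_e\bigr)^2\le
\begin{cases}
(|t|-c/2)^2\le\bigl(1-\frac c{2M}\bigr)t^2 & \text{if }1\le|t|\le M,\\[3pt]
\bigl((1-c)|t|+|y_e|\bigr)^2\le(1-c)t^2+y_e^2/c & \text{if }|t|\le1,
\end{cases}
\]
where the last inequality is convexity of the square. Summing over the edges gives
\[
\|Sx\|^2\le M^2-\frac{cM}2+\frac{\|y\|^2}c\le M^2\qquad\text{for }\|x\|\le M.
\]
As before, $S$ has exactly one fixed point $x(h)$. It depends analytically on $h$ by the implicit function theorem, since $\|\Pi\circ g'(x)\|<1$. The same holds for $v-h\in\bD_0(V)$, which is determined by $d_V(v-h)=k(x(h))-d_Vh$. So $P(\Theta,\alpha^\dagger)$ is a real-analytic graph over $\HD(V)$. The analogue of Theorem~\ref{thm:boundary} follows from Proposition~\ref{prop:iso} with $X=V$.

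By \eqref{eq:angles}, two functions $u\in\bD(F)$ and $v\in\bD(V)$ describe the same kite shapes exactly when
\[
d_Vv=k(du).
\]
Given $u$, such a $v$ exists if and only if $k(du)$ sums to zero around each primal face, that is, $u\in P(\Theta,R^\dagger)$. Given $v$, such a $u$ exists if and only if $v\in P(\Theta,\alpha^\dagger)$, by Lemma~\ref{lem:conj}. Each determines the other up to a constant. The resulting bijection of the quotients is continuous because $k$ is. Its inverse is continuous because $du=x(p_Vv)$.
\end{proof}

\end{document}
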